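\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Integrality of the volumes of hyperbolic lattices}
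\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any lattice in $\PO(n,1)$, with $n\ge3$ odd, and let $d$ be the least common multiple of the orders of its finite subgroups. We prove that the covolume of $\Gamma$, multiplied by $d/\vol(S^n)$, is the regulator of an integral motivic class over the trace field. For quasi-arithmetic lattices this turns Emery's rationality theorem into an integrality theorem with explicit denominators. Examples show that these denominators cannot be reduced in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V=\Q^{n+1}$ carry the form $q(x)=\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_n^2$. We realize $\Hy^n$ as the sheet $x_0>0$ of the hyperboloid $q=-1$ in $V_\R$, and $G=\PO(n,1)$ as the subgroup of $\Ort(n,1)$ preserving this sheet. For a lattice $\Gamma\subset G$ we write $\vol(\Gamma)$ for its covolume, and $d(\Gamma)$ for the least common multiple of the orders of its finite subgroups. If $n$ is even, the Gauss--Bonnet formula and the bound on the denominator of the Euler characteristic \cite[Ch.~IX]{Bro82} give
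\begin{equation}\label{eq:GB}
d(\Gamma)\vol(\Gamma)\in\tfrac12\vol(S^n)\,\Z .
\end{equation}

Let $F\subset\R$ be a number field. An $F$-form $\G$ of $G$ is \emph{admissible} if it is compact at all other archimedean places; the lattices contained in $\G(F)$ are then called \emph{quasi-arithmetic}. Emery \cite[Theorem~1.3]{Eme17} proved that their covolumes are rational multiples of the covolume of an arithmetic subgroup. Emery and Mila \cite{EM21} obtained a similar result for pseudo-arithmetic lattices of the first type, and pointed out that the method says nothing about the rational coefficients. In this paper we prove an analogue of \eqref{eq:GB} for odd $n$. It has the same denominator $d(\Gamma)$, and it requires no arithmeticity assumption of any kind.

\subsection{}\label{sec:fields}
From now on $n=2m-1\ge3$, and $\Qb\subset\C$. The traces of the elements of $\Gamma$ on $V_\R$ generate a number field $k_\Gamma$. Let $k$ be the smallest of the fields $k_{\Gamma'}$, for $\Gamma'$ of finite index in $\Gamma$. In Section~\ref{sec:trace} we attach to the commensurability class of $\Gamma$ a character $\chi\colon\Gal(\Qb/k)\to\{\pm1\}$, whose kernel has fixed field $\ell$.

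These invariants are familiar. Suppose that $\Gamma\subset\G(F)$ for an $F$-form $\G$ that is not trialitarian (this is a restriction only for $n=7$). Then $k\subset F$, and $F\ell$ is the smallest extension of $F$ over which $\G$ is an inner form; we call the restriction of $\chi$ the \emph{character of $\G$}. If $\G$ comes from a quadratic form $f$, then $F\ell=F(\sqrt{(-1)^m\det f})$.

\subsection{}\label{sec:K}
The group $\K=K_n(\Qb)\otimes\Q$ classifies the extensions $E$ of $\Q(0)$ by $\Q(m)$ in the category of mixed Tate motives over $\Qb$; see \cite{DG05}. In the Betti realization of $E$, let $\varphi$ be the generator $(2\pi i)^m$ of $\Q(m)$, and let $s$ be a lift of $1\in\Q(0)$. Let $\lambda\ne0$ be a linear form on $E_\C$ that vanishes on the step $F^0$ of the Hodge filtration. We put
\[
\reg(E)=\mathrm{Im}\,\frac{\lambda(s)}{\lambda(\varphi)} .
\]
Up to sign, this is Beilinson's regulator divided by $(2\pi)^m i^{m-1}$.

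For a number field $F$ and a character $\chi\colon\Gal(\Qb/F)\to\{\pm1\}$, let $\K(F,\chi)$ be the $\chi$-eigenspace of $\K$. The $p$-adic realization maps it to $H^1(F,\Q_p(m)\otimes\chi)$. We denote by
\[
\Lambda(F,\chi)\subset\K(F,\chi)
\]
the group of \emph{integral} classes: those that come from $H^1(F,\Z_p(m)\otimes\chi)$ for every prime $p$. For any number field $F$ the map $K_n(F)\otimes\Z_p\to H^1(F,\Z_p(m))$ is an isomorphism for odd $p$, and is one after tensoring with $\Q$ for $p=2$; see \cite[Ch.~VI]{Wei13}. As $K_n(F)$ is finitely generated, $\Lambda(F,\chi)$ is a finitely generated group that spans $\K(F,\chi)$. By Borel's theorem \cite{Bor74} its rank is the number of complex places of $F$, plus the number of real places at which $\chi$ takes the value $(-1)^{m-1}$ on complex conjugation.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\PO(n,1)$ be a lattice, with $n\ge3$ odd. There is a class $\eps(\Gamma)\in\K(k,\chi)$ such that
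\[
\vol(\Gamma)=\vol(S^n)\cdot\reg\eps(\Gamma),
\]
and which satisfies
\[
d(\Gamma)\,\eps(\Gamma)\in\Lambda(k_\Gamma,\chi),\qquad 2d(\Gamma)\,\eps(\Gamma)\in\Lambda(k,\chi).
\]
\end{theorem}

The lattice may be nonuniform, and it may contain torsion and orientation-reversing elements. Note that the cusps contribute nothing to the denominator.

\subsection{}
Let $n\ge5$, and let $\G$ be an admissible $F$-group that is not trialitarian, with character $\chi$. On complex conjugation $\chi$ equals $(-1)^{m-1}$ at the given place, and $(-1)^m$ at the compact places. Hence $\Lambda(F,\chi)$ is infinite cyclic. We denote by $v(F,\chi)$ the positive generator of $\vol(S^n)\cdot\reg\Lambda(F,\chi)$.

\begin{cor}\label{cor:qa}
Let $\G$ be an admissible $F$-group, with $n\ge5$ odd.
\begin{enumerate}
\item If $\G$ is not trialitarian, every lattice $\Gamma\subset\G(F)$ satisfies
\[
\vol(\Gamma)\in\frac{v(F,\chi)}{2d(\Gamma)}\,\Z .
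\]
The factor $2$ can be omitted if the traces of $\Gamma$ lie in $F$.
\item In all cases there is $c>0$ such that every lattice $\Gamma\subset\G(F)$ has covolume in $c\,\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Theorem~\ref{thm:main}. The adjoint representation embeds $\G(F)$ in some $\GL_N(\Q)$, so by Minkowski's theorem $d(\Gamma)$ divides a number depending only on $n$ and $[F:\Q]$. This gives (2) outside the trialitarian case. A trialitarian $\G$ ceases to be so over a real cubic extension $F_1$ of $F$. Applying the theorem over $F_1$, we see that the covolumes lie in a finitely generated group. They span a line over $\Q$ by \cite[Theorem~1.3]{Eme17}, so they generate a cyclic group.
\end{proof}

\begin{rmk}
Part (2) is stated in \cite[Cor.~1.9, Remark~1.10]{Eme17} for arithmetic lattices and for torsion-free lattices, with an unspecified constant; the general case is left open there. Those statements are deduced from the fact that a certain $\Z$-module has rank one. One also needs the covolumes to generate a finitely generated group, and Theorem~\ref{thm:main} supplies this.
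\end{rmk}

\subsection{}
The nonuniform quasi-arithmetic lattices of dimension $n\ge5$ have $F=\Q$. In that case the constant can be computed.

\begin{prop}\label{prop:v}
Let $F=\Q$, let $D$ be the discriminant of $\ell$, and let $h$ be the odd part of the order of the $\chi$-eigenspace of $K_{n-1}(\mathcal O_\ell)$. If $\chi=1$, then
\[
v(\Q,1)=\frac{\zeta(m)}{2^{m-1}h}.
\]
Otherwise $v(\Q,\chi)=2^a\,|D|^{n/2}L(m,\chi)/h$, for an integer $a$ depending only on $n$ and $\ell$.
\end{prop}

For instance, $h=1$ when $\ell=\Q$ and $n=5$ or $9$, because $K_4(\Z)=K_8(\Z)=0$; see \cite[VI.10]{Wei13} and \cite{DEKM}. So for a rational form $f$ of signature $(9,1)$ and determinant $-1$, every lattice $\Gamma\subset G\cap\Ort(f,\Q)$ has $d(\Gamma)\vol(\Gamma)\in\frac1{16}\zeta(5)\Z$.

The next result shows that one cannot improve the constant $v$, remove the factor $2$, or dispense with $h$.

\begin{theorem}\label{thm:sharp}
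\
\begin{enumerate}
\item Let $n\equiv1\pmod 8$, and let $\Gamma\subset G$ be the group of the even unimodular lattice $\mathrm{II}_{n,1}$. The integer $d(\Gamma)\vol(\Gamma)/v(\Q,1)$ is odd and has no regular prime factor. It equals $1$ for $n=9$.
\item There is a lattice $\Gamma\subset\PO(5,1)$ with $k=\ell=\Q$ and $d(\Gamma)\vol(\Gamma)=\frac72\,v(\Q,1)$.
\item There is a quasi-arithmetic reflection group $\Gamma\subset\PO(5,1)$ with $k=\Q$, $\ell=\Q(\sqrt{13})$ and $d(\Gamma)\vol(\Gamma)=\frac1{12}\,13^{5/2}L(3,\chi)$.
\end{enumerate}
\end{theorem}

To obtain (3) we prove the two volume formulas that were found numerically in \cite[Sect.~2]{Eme17}; see Proposition~\ref{prop:Roberts}.

\begin{rmk}
We do not know whether the classes $\eps(\Gamma)$ exhaust the groups allowed by Theorem~\ref{thm:main} for every pair $(k,\chi)$. For general $F$, an exact expression of $v(F,\chi)$ as an $L$-value is a case of the Bloch--Kato conjecture, which we do not prove.
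\end{rmk}

\subsection{}
For pseudo-arithmetic lattices we obtain a bound for the denominators in \cite[Theorem~1.11]{EM21}. Triality apart, we also remove the assumption that the lattice is of the first type.

\begin{cor}
Let $\G$ be as in Corollary~\ref{cor:qa}~(1), and let $K/F$ be a totally real multiquadratic extension of degree $2^r$. Every lattice $\Gamma\subset\G(K)$ satisfies
\[
2^{r+1}d(\Gamma)\vol(\Gamma)\in\sum_\psi\Z\cdot v(F,\chi\psi),
\]
where $\psi$ runs over the characters of $\Gal(K/F)$. Each $v(F,\chi\psi)$ is a rational multiple of the covolume of an arithmetic lattice.
\end{cor}

\begin{proof}
For $\xi\in\Lambda(K,\chi)$ put $\xi_\psi=\sum_\tau(\chi\psi)(\tau)\,\tau\xi$, where $\tau$ runs over lifts of the elements of $\Gal(K/F)$. This is a corestriction, so it lies in $\Lambda(F,\chi\psi)$. Since $2^r\xi=\sum_\psi\xi_\psi$, the first claim follows from Theorem~\ref{thm:main}. Each $\psi$ is trivial on complex conjugations. So $\chi\psi$ is the character of an admissible form $\langle1,\dots,1,b\rangle$, and Corollary~\ref{cor:qa} gives the second claim.
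\end{proof}

\subsection{}
Goncharov \cite{Gon99} proved that the volume of an odd-dimensional hyperbolic manifold is the regulator of a class in $K_n(\Qb)\otimes\Q$. The use of quadrics to produce mixed Tate motives is his idea; see also Kuessner \cite{Kue12} for the homological version of his construction. F.~Brown \cite{Bro13} developed the motivic version, and found the twist by $\chi$ for arithmetic manifolds. These results have rational coefficients. Integral results are known for $n=3$. Refining the invariant of Neumann and Yang \cite{NY99}, Zickert \cite[Theorem~1.2]{Zic15} showed that a small power of $2$ times the class of a manifold is integral over the invariant trace field. Bianchi groups are treated in \cite{BJGRY}. The main novelty of Theorem~\ref{thm:main} is the integrality in all odd dimensions, with the exact denominator for orbifolds.

\subsection{}
Here is the idea of the proof, for $\Gamma$ uniform. Let $\Gamma'$ be a torsion-free orientation-preserving normal subgroup of finite index. The complexification $Q$ of the hyperboloid has the homotopy type of $S^n$, and it defines a flat bundle over $M=\Gamma'\bs\Hy^n$. The $n$-th homology of this bundle is spanned by the tautological section and the fibre, and it is an extension of $\Q(0)$ by $\Q(m)$. The periods of the volume form on these two cycles are $\vol(M)$ and $\pm i\vol(S^n)$. This gives the class $\eps$ (Section~\ref{sec:quadric}).

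To find its denominator we take a $\Gamma$-invariant tessellation, and replace the fibre over each cell by the subquadric that this cell spans. The homology of the resulting object has a basis made of the section and of one class for each cell, and each of the latter maps to the fibre. Counting orbits of cells then yields a Galois-stable lattice in the $p$-adic realization (Section~\ref{sec:integral}). A descent argument finishes the proof (Section~\ref{sec:end}).

\section{Explicit constants and examples}

This section proves Proposition~\ref{prop:v} and Theorem~\ref{thm:sharp}. The later sections do not depend on it.

\subsection{}
Since $\chi(-1)=(-1)^{m-1}$, the function $L(s,\chi)$ has a simple zero at $1-m$, and
\[
|L'(1-m,\chi)|=\frac{(m-1)!\,|D|^{n/2}L(m,\chi)}{2(2\pi)^{m-1}} .
\]
Let $\xi$ generate $\Lambda(\Q,\chi)$, and put $R=2\pi|\reg\xi|$. As $\vol(S^n)=2\pi^m/(m-1)!$, we have $v(\Q,\chi)=\pi^{m-1}R/(m-1)!$.

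The Bloch--Kato conjecture for Dirichlet characters is a theorem away from $2$ \cite[Theorem~1.3.1]{HK03}. It says that $|L'(1-m,\chi)|/R$ is rational, and that for odd $p$ its $p$-part is $|H^2|/|H^1_{\rm tors}|$, where $H^j=H^j(\Z[1/p],\Z_p(m)\otimes\chi)$. Here $H^1_{\rm tors}=0$, because complex conjugation acts by $-1$ on the coefficients. The order of $H^2$ is the $p$-part of $h$ \cite[VI.8]{Wei13}. This proves Proposition~\ref{prop:v} up to a power of $2$.

Now let $\chi=1$, so that $m$ is odd. We apply \cite[Cor.~9.6, 9.7]{HW98} to the root of unity $-1$. It gives a class $\eta\in\K(\Q,1)$ with Beilinson regulator
\[
\pm2^{m-1}(m-1)!\,\mathrm{Li}_m(-1)=\mp(2^{m-1}-1)(m-1)!\,\zeta(m),
\]
whose $2$-adic realization is, up to sign, the system of classes
\[
\mathrm{cores}_{\Q(\alpha)/\Q}\bigl((1-\alpha)\otimes(\alpha^2)^{\otimes(m-1)}\bigr)\in H^1(\Q,\Z/2^r(m)),\qquad \alpha^{2^r}=-1 .
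\]
For $r=1$ this is the class of $(1-i)(1+i)=2$ in $\Q^\times/(\Q^\times)^2$. The torsion of $H^1(\Q,\Z_2(m))$ has order $2$ and reduces to the class of $-1$. Hence $\eta$ generates $\Lambda(\Q,1)\otimes\Z_2$. Since $\vol(S^n)|\reg\eta|=(2^{m-1}-1)\zeta(m)/2^{m-1}$, Proposition~\ref{prop:v} follows.

\subsection{}
Let $\Gamma$ be as in Theorem~\ref{thm:sharp}~(1); then $k_\Gamma=\ell=\Q$. By \cite{Eme14},
\[
\vol(\Gamma)=\frac{\zeta(m)}{2^{m-1}}\prod_{j=1}^{m-1}\frac{|B_{2j}|}{4j}.
\]
Let $M(r)=\prod_p p^{\sum_{i\ge0}\lfloor r/(p-1)p^i\rfloor}$ be Minkowski's bound for the finite subgroups of $\GL_r(\Q)$. By von Staudt's theorem, the denominators of the fractions $B_{2j}/4j$ above have product $M(n-1)$. Let $b$ be the product of their numerators.

We claim that $d(\Gamma)$ divides $M(n-1)=M(n)/2$. A finite subgroup of $\Gamma$ fixes a rational timelike vector, so it embeds in $\GL_n(\Q)$. A $2$-subgroup of $\GL_n(\Q)$ that attains Minkowski's bound is conjugate to a Sylow subgroup of the group of signed permutations \cite[Sect.~1]{Ser07}. It therefore contains two reflections whose product has order $4$. But every reflection of an even unimodular lattice is in a vector of norm $2$, and two such vectors cannot make an angle of $\pi/4$. This proves the claim.

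Thus the integer $d(\Gamma)\vol(\Gamma)/v(\Q,1)=hb\,d(\Gamma)/M(n-1)$ divides $hb$. The prime factors of $b$ are irregular by Kummer's congruences, and so are those of $h$ \cite[VI.10]{Wei13}. For $n=9$ we have $h=b=1$. This proves (1).

\subsection{}
The simplex group $[3,3,4,3,3]\subset\PO(5,1)$ has covolume $7\zeta(3)/9216$; see \cite{JKRT}. It preserves an integral form of determinant $-16$, so $k=\ell=\Q$. Let $\Gamma$ be its extension by the symmetry of the diagram. A finite subgroup of $\Gamma$ is conjugate into the stabilizer of a point of the simplex, and hence into one of
\[
W(F_4).2,\quad W(A_1B_4),\quad W(A_2A_3),\quad W(A_2A_2).2,\quad W(A_1B_2A_1).2 .
\]
These have orders $2304$, $768$, $144$, $72$ and $64$. So $d(\Gamma)=2304$ and $d(\Gamma)\vol(\Gamma)=7\zeta(3)/8$. As $v(\Q,1)=\zeta(3)/4$, this proves (2).

\subsection{}
We turn to the Coxeter polytopes $P_5$ and $P_7$ of Roberts \cite{Rob15} that are studied in \cite[Sect.~2]{Eme17}. Put $(R,p)=(A_3,13)$ for $n=5$, and $(R,p)=(D_5,11)$ for $n=7$. Attach two nodes $\alpha,\beta$ to the affine diagram $\widetilde R$: to adjacent nodes of the square $\widetilde A_3$, or to leaves at opposite ends of $\widetilde D_5$. The $n+1$ roots of this diagram, of norm $2$, span an even Lorentzian lattice $L$ of determinant $-p$.

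Let $\alpha^*,\beta^*$ be the corresponding vectors of the dual basis, and put $w_\alpha=p\alpha^*$ and $w_\beta=p\beta^*$; these have norm $4p$. The walls of $P_n$ are orthogonal to the $n+1$ roots and to $w_\alpha$, $w_\beta$. The polytope has a single ideal vertex, given by the null vector $u=-\alpha^*-\beta^*$ of $\widetilde R$.

\begin{prop}\label{prop:Roberts}
Writing $\chi_D$ for the quadratic character of discriminant $D$, we have
\[
\vol(P_5)=\frac{13^{5/2}L(3,\chi_{13})}{23040},\qquad
\vol(P_7)=\frac{11^{7/2}L(4,\chi_{-11})}{2^{13}\cdot3^4\cdot5\cdot7}.
\]
\end{prop}

\begin{proof}
Write $\Ort^+(L)$ for the arithmetic lattice $G\cap\Ort(L)$. The roots other than $\alpha$ span a sublattice $L_\alpha\cong\mathrm{II}_{1,1}\oplus R$. Their diagram has an involution $\sigma$, which acts by $-1$ on $L_\alpha^*/L_\alpha\cong\Z/4$. Let $\theta_\alpha$ be equal to $\sigma$ on $L_\alpha$ and to $-1$ on $w_\alpha$. Writing $\alpha=y+w_\alpha/4$ with $y\in L_\alpha^*$, we get $\theta_\alpha(\alpha)+\alpha=\sigma y+y\in L_\alpha$. So $\theta_\alpha\in\Ort^+(L)$. Define $\theta_\beta$ in the same way.

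The involution $\theta_\alpha$ fixes $u$ and maps the facet $w_\alpha^\perp$ of $P_n$ to itself. It permutes the adjacent walls, which meet this facet at right angles. By Poincar\'e's theorem, $P_n$ is a fundamental polyhedron for the subgroup of $\Ort^+(L)$ generated by $\theta_\alpha$, $\theta_\beta$ and the $n+1$ root reflections. This subgroup has one cusp, so its index can be computed on the horosphere $\langle x,u\rangle=-1$.

The stabilizer of $u$ in $\Ort^+(L)$ is $K\rtimes\Ort(K)$, where $K=(L\cap u^\perp)/\Z u$ has determinant $p$. Vectors of $K$ outside $R$ have norm at least $p/4>2$. So $\Ort(K)$ preserves $R$, and $\Ort(K)=\pm W(R)$. The stabilizer therefore has covolume $\sqrt p/(2|W(R)|)$ on the horosphere. The cross-section of $P_n$ is the product of an alcove, of volume $2/|W(R)|$, with an interval. The interval has length $\sqrt p/2$, because $w_\alpha+w_\beta=-pu$. Hence the index is $2$.

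In the same way the simplex group $[3,3^{[n]}]$, which has one cusp, has index $2$ in $\Ort^+(\mathrm{II}_{1,1}\oplus A_{n-1})$. Its covolume is $5^{3/2}L(3,\chi_5)/4608$ for $n=5$, and $7^{5/2}L(4,\chi_{-7})/3317760$ for $n=7$; see \cite{JKRT}.

Finally we use Siegel's formula, for which see \cite{GHS07}. Consider an even Lorentzian lattice that contains $\mathrm{II}_{1,1}$ and has determinant $-p$, for any odd prime $p$. It is alone in its genus. Up to factors depending only on $n$ and $r$, its local density is
\[
(1-\chi(r)r^{-m})\prod_{j<m}(1-r^{-2j})\ \text{ at primes } r\ne p,\qquad p\prod_{j<m}(1-p^{-2j})\ \text{ at } p .
\]
The determinant enters through the factor $p^{(n+2)/2}$. So the covolume of its group is $c_n\,p^{n/2}L(m,\chi)$, with $c_n$ independent of $p$. Comparing $P_n$ with the simplex gives the result.
\end{proof}

The finite vertices of $P_5$ have types $D_5$, $A_4A_1$, $D_4A_1$ and $A_3A_1A_1$. Its reflection group is contained in $\Ort(L\otimes\Q)$ and has $d=1920$. This proves Theorem~\ref{thm:sharp}~(3).

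\begin{rmk}
By Corollary~\ref{cor:qa} and Proposition~\ref{prop:v}, this example forces $K_4(\mathcal O_\ell)$ to have $3$-torsion for $\ell=\Q(\sqrt{13})$. This can be checked independently: the prime $3$ splits in $\ell$, so the Brauer group of $\mathcal O_\ell[1/3]$ has $3$-torsion, and therefore $H^2(\mathcal O_\ell[1/3],\Z/3(3))\ne0$.
\end{rmk}

\section{Trace fields}\label{sec:trace}

\subsection{}
By rigidity we may conjugate $\Gamma$ so that its matrices have algebraic entries; see \cite[Ch.~1, Sect.~6]{OV00}, and \cite[Ch.~3]{MR03} for $n=3$. We fix such a conjugate. As $\Gamma$ is finitely generated, the fields $k_{\Gamma'}$ are number fields. They form a directed family, so there is a normal subgroup $\Gamma_0$ of finite index with $k_{\Gamma_0}=k$.

By Borel's density theorem, $\Gamma_0$ acts absolutely irreducibly on $V$. So for $\tau\in\Gal(\Qb/k)$ there is $g_\tau\in\Ort(V)(\Qb)$, unique up to sign, such that
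\begin{equation}\label{eq:g}
\tau(\gamma)=g_\tau\gamma g_\tau^{-1}\qquad(\gamma\in\Gamma_0).
\end{equation}
Since $\dim V$ is even, $\tau\mapsto\det g_\tau$ is a well-defined character. Let $\chi_0$ be the character of $\Q(\sqrt{(-1)^{m-1}})$. We define
\[
\chi(\tau)=\chi_0(\tau)\det g_\tau .
\]

\begin{lemma}\label{lem:fields}
\
\begin{enumerate}
\item The extension $k_\Gamma/k$ is multiquadratic.
\item There are infinitely many real quadratic extensions $F$ of $k_\Gamma$ for which $V_\R$ has a $\Gamma$-stable $F$-form $V_F\subset V_{\Qb}$ with $q(V_F)\subset F$.
\item For such a form, $\chi$ restricts to the character of $F(\sqrt{(-1)^m\det V_F})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\gamma\in\Gamma$, the elements $\tau(\gamma)$ and $g_\tau\gamma g_\tau^{-1}$ act in the same way by conjugation on $\tau(\Gamma_0)$. So they agree up to sign, and $\tau(\mathrm{tr}\,\gamma)=\pm\mathrm{tr}\,\gamma$.

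(2) The $k_\Gamma$-span of $\Gamma$ is a central simple algebra, and a form of $\End(V_\R)$. It carries the involution $\gamma\mapsto\gamma^{-1}$, so it is Brauer equivalent to a quaternion algebra, which is split at the given real place. It is therefore split by infinitely many real quadratic extensions $F$. For these there is a $\Gamma$-stable $F$-form of $V_\R$. The invariant quadratic form is unique up to a scalar, so after rescaling this $F$-form we have $q(V_F)\subset F$.

(3) If the columns of $b\in\GL(V_{\Qb})$ are a basis of $V_F$, then $g_\tau=\pm\tau(b)b^{-1}$ for $\tau\in\Gal(\Qb/F)$. On the other hand $\det V_F=-(\det b)^2$.
\end{proof}

\subsection{}
This also justifies the description in Section~\ref{sec:fields}. The identity component of a non-trialitarian $F$-form $\G$ is $\mathrm{PGO}^+(B,\sigma)$, for a central simple algebra with orthogonal involution $(B,\sigma)$; see \cite[Sect.~26]{KMRT}. If $\Gamma\subset\G(F)$, the multipliers of its elements form a finite subgroup of $F^\times/(F^\times)^2$. So a subgroup of finite index lies in $\Ort(B,\sigma)(F)$, and $k\subset F$. Applying the computation in (3) over two distinct quadratic splitting fields of $B$, we find that $\chi$ restricts to the character of the discriminant of $\sigma$.

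\section{Quadric bundles and volume}\label{sec:quadric}

We use the following facts from \cite[Sect.~1--2]{DG05}. A bounded complex of smooth $\Qb$-varieties with Tate motives has homology objects in the abelian category of mixed Tate motives. Their Hodge and $p$-adic realizations are the usual homology groups of the complex.

\subsection{}
Let $Q$ be the affine quadric $q=-1$. It is the complement, in a smooth projective quadric $\overline Q$ of dimension $n$, of a smooth hyperplane section $Q_\infty$. By the Gysin sequence, the homology of $Q$ is $\Q(0)$ in degree $0$ and $\Q(m)$ in degree $n$, the latter being accounted for by the difference of the two rulings of $Q_\infty$. Thus $\Ort(V)$ acts on $H_n(Q)$ by the determinant, and the identification with $\Q(m)$ is Galois equivariant up to $\chi_0$.

The form $\omega=dx_1\wedge\dots\wedge dx_n/x_0$ on $Q$ is $\SO(V)$-invariant, and restricts to the volume form of $\Hy^n$. The space $Q(\C)$ retracts onto the sphere on which $x_0$ is real and $x_1,\dots,x_n$ are imaginary. Let $\varphi$ be the generator of $H_n(Q(\C),\Z)$ with
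\begin{equation}\label{eq:phi}
\omega(\varphi)=-i\vol(S^n).
\end{equation}
We normalize the isomorphism $H_n(Q)\cong\Q(m)$ so that $\varphi=(2\pi i)^m$.

For an isotropic vector $u\ne0$, put $B_u=\{x\in Q:\langle x,u\rangle=-1\}$. This is an affine space of dimension $n-1$. If $u$ is real and future-pointing, its real points form a horosphere.

\subsection{}
Let $S=\SO(V)(\Qb)$, viewed as a discrete group. A \emph{flat pair} consists of:
\begin{itemize}
\item a finite connected semi-simplicial set $N$, with a subcomplex $A$;
\item a local system $\V$ on $N$, with fibre $V_{\Qb}$ and structure group $S$;
\item a nowhere zero flat isotropic section $u$ of $\V$ over $A$.
\end{itemize}
Placing a copy of $Q$ over each simplex of $N$, and of $B_u$ over each simplex of $A$, gives a pair of semi-simplicial schemes $(Q_N,B_A)$. Its homology spectral sequence has two rows, of different weights. Hence there is an exact sequence of motives
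\begin{equation}\label{eq:ext}
0\to\Q(m)\to H_n(Q_N,B_A)\to H_n(N,A;\Q)\to0,
\end{equation}
whose last term is a sum of copies of $\Q(0)$. Pulling it back along $z\in H_n(N,A;\Q)$, we obtain a class $e(z)\in\K$, which is linear in $z$.

\begin{lemma}\label{lem:e}
\
\begin{enumerate}
\item Conjugating the flat pair by $g\in\Ort(V)(\Qb)$ multiplies $e(z)$ by $\det g$.
\item Conjugating it by $\tau\in\Gal(\Qb/\Q)$ replaces $e(z)$ by $\chi_0(\tau)\,\tau e(z)$.
\item Rescaling $u$ on the components of $A$ does not change $e(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the description of $H_n(Q)$. For (3), let $B'_A$ be defined like $B_A$, by the condition $\langle x,u\rangle\ne0$. It is unchanged by rescaling. The function $\langle x,u\rangle$ makes it a bundle of affine spaces over $A\times\mathbb G_m$, so $H_j(B'_A,B_A)$ is a sum of copies of $\Q(1)$ for every $j$. As $m\ge2$, the motive $\Q(1)$ is not a subquotient of $H_n(Q_N,B_A)$. By the exact sequence of the triple, $H_n(Q_N,B_A)$ therefore embeds in $H_n(Q_N,B'_A)$, and its image is the intersection of the kernels of all morphisms to $\Q(1)$. This description is independent of the scaling, and compatible with \eqref{eq:ext}.
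\end{proof}

\subsection{}
The form $\omega$ is invariant under $S$ and vanishes on $B_u$. So it defines a linear form on $H_n(Q_N,B_A)_\C$. Let $\lambda$ be the linear form that vanishes on $F^0$ and satisfies $\lambda(\varphi)=\omega(\varphi)$. The difference $\omega-\lambda$ factors through a linear map
\[
a\colon H_n(N,A;\Q)\to\C .
\]
By \eqref{eq:phi}, any lift $s$ of $z$ satisfies
\begin{equation}\label{eq:reg}
\vol(S^n)\cdot\reg e(z)=\mathrm{Re}\,\bigl(\omega(s)-a(z)\bigr).
\end{equation}

Fix an isotropic vector $u_0\ne0$. Let $P\subset S$ be its stabilizer, and $U\cong\Qb^{\,n-1}$ the unipotent radical of $P$. The scaling argument in the next proof is that of \cite[Lemma~5.2]{Eme17}.

\begin{lemma}\label{lem:a}
If $A$ is empty, then $a=0$. If the holonomy of each component of $A$ lies in $U$, after identifying $u$ with $u_0$, then replacing $u$ by $tu$ with $t\in\Q^\times$ multiplies $a$ by $t^{1-n}$.
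\end{lemma}

\begin{proof}
Let $A$ be empty. The logarithmic de Rham complex of $(\overline Q,Q_\infty)$, with its Hodge filtration, maps by a filtered quasi-isomorphism to the meromorphic de Rham complex with the pole order filtration \cite[3.1.11]{Del71}. This map is $S$-equivariant, so it applies to $Q_N$. The canonical bundle of $\overline Q$ is $\mathcal O(-n)$. Hence $\omega$ has a pole of order $n$ along $Q_\infty$, and lies in step $1$ of the pole order filtration. Its class is thus in $F^1H^n(Q_N)$, which annihilates $F^0H_n(Q_N)$. So $\omega=\lambda$.

In general, choose trivializations of $\V$ at the vertices that send $u$ to $u_0$. They define a map from $(N,A)$ to the pair of bar constructions $(BS,BP)$. Both $e$ and $a$ are natural for maps of flat pairs. Passing to the limit over finite subcomplexes, we see that they come from linear maps on $H_n(BS,BP;\Q)$. By the first part, $a$ vanishes on the image of $H_n(BS;\Q)$. So $a(z)$ depends only, and linearly, on the image of $\partial z$ in $H_{n-1}(P;\Q)$.

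Under our assumption this image comes from $H_{n-1}(U;\Q)=\bigwedge^{n-1}_\Q U$. Replacing $u$ by $tu$ conjugates the holonomy by an element that sends $u_0$ to $t^{-1}u_0$, and which can be chosen to act on $U$ as multiplication by $t^{-1}$. It acts on $\bigwedge^{n-1}_\Q U$ by $t^{1-n}$.
\end{proof}

\subsection{}\label{sec:eps}
Let $\Gamma'\subset\Gamma_0$ be a neat orientation-preserving subgroup that is normal and of finite index in $\Gamma$. It is torsion-free, and its cusp stabilizers are groups of translations. Each cusp is the unique line fixed by its stabilizer, so it is defined over $\Qb$.

Choose, $\Gamma'$-equivariantly, a future-pointing algebraic vector $u$ on each of these lines, so long that the horoballs $\langle x,u\rangle>-1$ have disjoint closures. Let $X\subset\Hy^n$ be the complement of these horoballs, and $M=\Gamma'\bs X$. A triangulation of $(M,\partial M)$ is a flat pair. We define
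\[
\eps(\Gamma)=\frac{e([M,\partial M])}{[\Gamma:\Gamma']}.
\]
By naturality and Lemma~\ref{lem:e}~(3), this does not depend on the triangulation, on the vectors $u$, or on $\Gamma'$.

\begin{prop}\label{prop:vol}
We have $\eps(\Gamma)\in\K(k,\chi)$ and $\vol(\Gamma)=\vol(S^n)\reg\eps(\Gamma)$.
\end{prop}

\begin{proof}
Put $z=[M,\partial M]$, and let $\tau\in\Gal(\Qb/k)$. By \eqref{eq:g}, the conjugates of the flat pair by $\tau$ and by $g_\tau$ have the same holonomy. Their boundary sections span the same fixed lines. Lemma~\ref{lem:e} then gives $\chi_0(\tau)\,\tau e(z)=\det(g_\tau)\,e(z)$, which is the first claim.

The inclusion $X\subset Q(\C)$ defines a section of the bundle, and hence a lift $s$ of $z$ with $\omega(s)=\vol(M)$. Now replace $u$ by $tu$, for a positive integer $t$. In \eqref{eq:reg} the left side does not change. On the right, $\omega(s)$ tends to $\vol(\Gamma')$ as $t\to\infty$, and $a(z)$ tends to $0$ by Lemma~\ref{lem:a}. This gives the second claim.
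\end{proof}

\section{Integral structure from a tessellation}\label{sec:integral}

Let $F$ and $V_F$ be as in Lemma~\ref{lem:fields}~(2), and put $\Phi=\Gamma/\Gamma'$. In this section we prove the following.

\begin{prop}\label{prop:int}
We have $d(\Gamma)\,\eps(\Gamma)\in\Lambda(F,\chi)$.
\end{prop}

\subsection{}
Take the Dirichlet tessellation of $\Gamma$ centred at a point with trivial stabilizer that is represented by a vector $x\in V_F$. Its walls are orthogonal to differences of vectors in $\Gamma x$. So every face spans a subspace defined over $F$. The tiles are finite-sided polytopes whose ideal vertices are cusps of $\Gamma$; see \cite[Ch.~12]{Rat06}.

The cusps are $F$-rational lines, and the stabilizer of a cusp in $\Gamma$ fixes the vectors on that line. So we can choose the vectors $u$ of Section~\ref{sec:eps} in $V_F$, and $\Gamma$-equivariantly. We take them so long that each horoball meets only the faces that have its centre as a vertex.

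Then $X$ is a regular cell complex. Its \emph{interior cells} are the intersections of the faces with $X$, and its \emph{boundary cells} are their intersections with the horospheres. For a cell $c$, let $V_c\subset V_F$ be the span of the smallest face that contains $c$. It is a Lorentzian subspace, and $c\le c'$ implies $V_c\subset V_{c'}$. For an interior cell we have $\dim V_c=\dim c+1$.

Let $N$ be the quotient by $\Gamma'$ of the semi-simplicial set of chains of cells $c_0<\dots<c_r$, and let $A$ consist of the chains of boundary cells. Then $(N,A)$ is a triangulation of $(M,\partial M)$. We define
\[
(T,T_A)\subset(Q_N,B_A)
\]
by placing $Q\cap V_{c_0}$ over the chain $c_0<\dots<c_r$ of $N$, and the affine space $B_u\cap V_{c_0}$ over such a chain of $A$. All these semi-simplicial schemes are defined over $F$, and $\Phi$ acts on them by $F$-automorphisms.

\subsection{}
In this subsection homology is that of the complex points, with integer coefficients. It is computed by the total complex of singular chains. Let $(R,R_A)\subset(T,T_A)$ be the semi-simplicial space obtained by placing the cell $c_0$ itself over each chain.

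Cells and affine spaces are contractible. So the maps $(R,R_A)\to(N,A)$ and $R_A\to T_A$ are homology isomorphisms. Let $s\in H_n(R,R_A)$ correspond to the fundamental class. The projection to $(N,A)$ splits the exact sequence of the triple $(T,R\cup T_A,T_A)$, and likewise for $Q_N$. We obtain compatible $\Phi$-equivariant decompositions
\begin{align*}
H_n(T,T_A)&=\Z s\oplus H_n(T,R),\\
H_n(Q_N,B_A)&=\Z s\oplus H_n(Q_N,R)=\Z s\oplus\Z\varphi .
\end{align*}
An element $\gamma\in\Phi$ acts on both $s$ and $\varphi$ by $\det\gamma$.

\begin{lemma}\label{lem:basis}
The group $H_n(T,R)$ has a basis $(z_c)$, indexed by the $\Gamma'$-orbits of interior cells, such that each $z_c$ maps to $\varphi$, and $\gamma z_c=\det(\gamma)\,z_{\gamma c}$ for $\gamma\in\Phi$.
\end{lemma}

\begin{proof}
Let $W\subset V_\R$ be a Lorentzian subspace. The map $x+iy\mapsto x+y$ sends $Q\cap W_\C$ to $W\setminus\{0\}$, because $q(x)-q(y)=-1$. It is a homotopy equivalence, since it maps the sphere onto which $Q\cap W_\C$ retracts to a sphere around the origin. It commutes with inclusions and with real isometries, and it is the identity on $\Hy^n$. So we may replace $Q\cap V_c$ by $V_c\setminus\{0\}$ throughout, where $V_c$ now denotes the real span.

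Filter the complex of $(T,R)$ by the subcomplexes in which $\dim c_0\ge j$. The graded pieces are direct sums, over the orbits of cells $c$, of complexes
\begin{equation}\label{eq:gr}
D_c\otimes C_*(V_c\setminus\{0\},c),
\end{equation}
where $D_c$ is spanned by the chains of cells that start at $c$. Up to a shift by $\dim c$, the complex $D_c$ computes the local homology of the manifold $X$ at a point of the open cell. So it is acyclic if $c$ is a boundary cell. For an interior cell of dimension $j$ its homology is $\Z$ in degree $n-j$, while the second factor of \eqref{eq:gr} has homology $\Z$ in degree $j$. All the homology of the graded pieces is thus in degree $n$. It follows that $H_n(T,R)$ is free, with one generator for each orbit of interior cells.

We now construct canonical generators. Fix an interior cell $c$. For $c'\ge c$ put
\[
Y(c')=(V_c+\R_{\ge0}\,c')\setminus\{0\}\subset V_{c'}\setminus\{0\}.
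\]
Let $C_c$ be the total complex of the pairs $(Y(c_0),c_0)$ over the chains $c\le c_0<\dots<c_r$. It maps to the complex of $(T,R)$. For $c'>c$, the cone $V_c+\R_{\ge0}c'$ is convex and is not a linear subspace, so $Y(c')$ is contractible. Hence $C_c$ is quasi-isomorphic to its quotient \eqref{eq:gr}. Let $z_c\in H_n(T,R)$ be the image of a generator of $H_n(C_c)\cong\Z$. It lifts a generator of the homology of \eqref{eq:gr}, so the $z_c$ form a basis.

The cones $V_c+\R_{\ge0}c'$ are the tangent cones of the tessellation along $c$. They form a complete fan in $V_\R$, whose faces are indexed by the cells $c'\ge c$. So the homotopy colimit of the spaces $Y(c')$ is equivalent to their union $V_\R\setminus\{0\}$, whereas that of the cells $c'$ is contractible. Therefore $z_c$ maps to $\pm\varphi$, and we choose its sign so that it maps to $\varphi$. An element $\gamma\in\Gamma$ carries $C_c$ to $C_{\gamma c}$, so $\gamma z_c=\pm z_{\gamma c}$. The sign is determined by $\gamma\varphi=\det(\gamma)\varphi$.
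\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition~\ref{prop:int}]
Fix a prime $p$, and put
\[
Z=\{z\in H_n(T,T_A)\otimes\Z_p:\ \gamma z=\det(\gamma)z\text{ for all }\gamma\in\Phi\}.
\]
By the comparison with \'etale homology, $\Gal(\Qb/F)$ acts on $H_n(T,T_A)\otimes\Z_p$. This action commutes with $\Phi$, so it preserves $Z$.

By Lemma~\ref{lem:basis}, the elements of $Z$ are the sums $bs+\sum b_cz_c$ in which $b_c$ is constant on $\Phi$-orbits. The stabilizer $\Gamma_c$ of a cell is finite, and it injects into $\Phi$. So the orbit of $c$ has $|\Phi|/|\Gamma_c|$ elements, which is a multiple of the integer $\mu=|\Phi|/d(\Gamma)$. The image of $Z$ in $H_n(Q_N,B_A)\otimes\Q_p$ is thus a Galois-stable subgroup that contains $s$ and is contained in $\Z_ps\oplus\mu\Z_p\varphi$.

It follows that the cocycle $\tau\mapsto\tau s-s$ takes its values in $\mu\Z_p\varphi$. By Lemma~\ref{lem:fields}~(3) and the description of $H_n(Q)$, we have $\Z_p\varphi=\Z_p(m)\otimes\chi$ as a module over $\Gal(\Qb/F)$. The cocycle represents the $p$-adic realization of \eqref{eq:ext}, that is, of $|\Phi|\,\eps(\Gamma)$. Dividing by $\mu$, we conclude that $d(\Gamma)\eps(\Gamma)$ is integral at $p$.
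\end{proof}

\section{Descent and end of the proof}\label{sec:end}

\subsection{}
It remains to pass from $F$ to $k_\Gamma$, and then to $k$.

\begin{lemma}\label{lem:descent}
Let $F_0$ be a number field, and let $\xi\in\K(F_0,\chi)$.
\begin{enumerate}
\item If $\xi\in\Lambda(F,\chi)$ for infinitely many quadratic extensions $F/F_0$, then $\xi\in\Lambda(F_0,\chi)$.
\item If $\xi\in\Lambda(F,\chi)$ for one multiquadratic extension $F/F_0$, then $2\xi\in\Lambda(F_0,\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$, and let $W=(\Q_p/\Z_p)(m)\otimes\chi$. The class $\xi$ is integral at $p$ exactly when its image $\bar\xi\in H^1(F_0,W)$ is zero. If it becomes integral over $F$, then by inflation and restriction
\[
\bar\xi\in H^1(\Delta,W(F)),
\]
where $\Delta=\Gal(F/F_0)$, and $W(F)$ is the finite cyclic group of invariants over $F$. For odd $p$ this cohomology group vanishes. So let $p=2$.

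(1) The field cut out by $W$ has a Galois group over $F_0$ that embeds in $\Z_2^\times$, so it contains only finitely many quadratic extensions of $F_0$. For any other $F=F_0(\sqrt b)$ we have $W(F)=W(F_0)$. Then $H^1(\Delta,W(F))$ is generated by the image of $b$ under the map
\[
F_0^\times/(F_0^\times)^2=H^1(F_0,W[2])\to H^1(F_0,W).
\]
This map has finite kernel, so a nonzero class is the image of only finitely many $b$. Hence $\bar\xi=0$.

(2) Each $g\in\Delta$ acts on $W(F)$ as multiplication by an odd integer $n_g$. As $g$ is central, $n_g-1$ annihilates $H^1(\Delta,W(F))$. If some $n_g\equiv3\pmod4$, this group is therefore killed by $2$. Otherwise all $n_g\equiv1\pmod4$. A cocycle $c$ satisfies $(1+n_g)c(g)=c(g^2)=0$, and so $2c(g)=0$ for all $g$. In both cases $2\bar\xi=0$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:vol}, the class $\eps(\Gamma)$ lies in $\K(k,\chi)$ and has the stated regulator. By Lemma~\ref{lem:fields}~(2) and Proposition~\ref{prop:int}, the class $d(\Gamma)\eps(\Gamma)$ is integral over infinitely many quadratic extensions of $k_\Gamma$. So it lies in $\Lambda(k_\Gamma,\chi)$, by Lemma~\ref{lem:descent}~(1). Finally $k_\Gamma/k$ is multiquadratic by Lemma~\ref{lem:fields}~(1), and Lemma~\ref{lem:descent}~(2) gives $2d(\Gamma)\eps(\Gamma)\in\Lambda(k,\chi)$.
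\end{proof}

\end{document}
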